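\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathcal R}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\gy}{\operatorname{gy}}

\title{Factor maps and embeddings of countable sofic shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this article, we settle the factor problem and the embedding problem for countable one-dimensional sofic shifts, that is, for sofic shifts of entropy zero. We count the orbits that are gained or lost when a block map slides the transitions between periodic orbits. For factor maps this count can be an arbitrary integral quadratic form in the displacements. Consequently, there is a fixed countable sofic shift of Cantor--Bendixson rank four for which no algorithm decides whether a given countable sofic shift of rank four factors onto it. In rank at most three the factor problem is decidable. For injective maps the count is governed by a finitely generated nilpotent group, and we deduce that embedding and conjugacy are decidable in every rank.
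\end{abstract}
\maketitle

\section{Introduction}

Sofic shifts are the sets of bi-infinite label sequences of finite labelled graphs. They include the shifts of finite type and are the standard model of a constrained channel \cite{LM}. Given two of them, one wants to decide whether they are conjugate, whether the first embeds in the second, and whether the first factors onto the second.

For mixing shifts of finite type with different entropies, Krieger \cite{Kr1} and Boyle \cite{Bo1} reduced the last two questions to conditions on periodic points. The sofic case is much harder; see \cite{Bo2}. Krieger \cite{Kr2} characterized the existence of a factor map between mixing sofic shifts of different entropies. Recently Marcus, Meyerovitch and Wu \cite{MMW} showed that one can decide whether an irreducible sofic shift embeds properly in an irreducible near Markov shift. For the state of the conjugacy problem we refer to \cite{Je}. In dimension two, conjugacy and factoring are undecidable \cite{JV}, but the proofs run Turing machines inside tilings, and this is impossible in dimension one.

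The coding theorems above consume spare entropy, so they say nothing about shifts of entropy zero. A sofic shift has entropy zero exactly when it is countable, and exactly when it is presented by a graph with disjoint cycles. Salo and T\"orm\"a \cite{ST} studied the three decision problems in this class. They proved that in Cantor--Bendixson rank at most two, conjugacy is as hard as graph isomorphism, while factoring and embedding are NP-complete. A shift of rank two has finitely many orbits. From rank three on there are infinitely many, and there is no evident bound on the radius of the block maps that must be tried. To our knowledge, the decidability of these problems for general countable sofic shifts has remained open.

Conjugacy of edge shifts of graphs with disjoint cycles has been studied in connection with Williams' conjecture \cite{CGGH,DHN,ADN}. Our starting point is the idea of Ara, Do and Nam \cite[Section 4]{ADN}, who treat a chain of three cycles. They slide the ends of the \emph{trails}, the paths joining two cycles, around the cycles. When two trails meet on the middle cycle, sliding creates new trails, and they count these exactly, residue class by residue class. The count is linear in the lengths of the slides and yields a number-theoretic criterion for conjugacy. We use none of their theorems, but both of our criteria come from applying this method to maps that need not be invertible.

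For factor maps, we let two families of trails share one image and slide in opposite directions. The count for three consecutive trails is then quadratic, and around a closed chain of trails all auxiliary parameters cancel. What remains is an indefinite quadratic inequality (Theorem \ref{thm:ring}). Hilbert's tenth problem now shows that the factor problem for countable sofic shifts is undecidable, even in rank four and with a fixed target (Theorem \ref{thm:factor}). The rank is optimal (Proposition \ref{prop:three}).

For embeddings, we show that a count can be an obstruction only when the map is bijective on all the shorter transitions involved. Such bijections form a coset of a group which is nilpotent modulo involutions, and the counts are homomorphisms on this group (Proposition \ref{prop:coset}). We obtain a linear criterion (Theorem \ref{thm:criterion}), and with it algorithms for embedding and conjugacy of arbitrary countable sofic shifts (Theorem \ref{thm:embed}). Three further ingredients are borrowed. The index of an almost everywhere defined bijection is familiar from Houghton's groups \cite{Ho}. Our congruence invariant is modelled on the gyration numbers of Boyle and Krieger \cite{BK}. The analysis of automorphism groups of countable shifts through successive extensions is due to Salo and Schraudner \cite{SS}.

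Section \ref{sec2} explains how to cut and glue points and attaches a finite semigroup to a countable sofic shift. Section \ref{sec3} constructs the ring shifts and proves the quadratic criterion for factor maps between them. Section \ref{sec4}, which is independent of Section \ref{sec3}, proves the linear criterion for embeddings. Section \ref{sec5} applies the two criteria to the decision problems.

\section{Preliminaries: Shifts, Graphs and Types}\label{sec2}

We refer to \cite{LM} for background on symbolic dynamics.

\subsection{Shifts and block maps}
We write $\sigma$ for the left shift and $\Per X$ for the set of periodic points of a subshift $X$. An \emph{orbit} is a $\sigma$-orbit, and \emph{almost all} means all outside finitely many orbits. A \emph{block map} is a continuous map commuting with $\sigma$. It is an \emph{embedding}, a \emph{factor map} or a \emph{conjugacy} if it is injective, surjective or bijective, respectively. The \emph{rank} of a countable sofic shift is the number of times one must remove all isolated points to reach the empty set.

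\begin{lemma}\label{lem:isolated}
Let $Z\subseteq X$ be subshifts such that the points of $X\setminus Z$ are non-periodic and isolated in $X$. Let $\varphi$ be a block map from $Z$ to a full shift.

$(1)$ The map $\varphi$ extends to a block map on $X$, and any two extensions agree at almost all points.

$(2)$ Change an extension equivariantly on finitely many orbits outside $Z$, altering finitely many coordinates of each image. The result is again a block map.
\end{lemma}
\begin{proof}
A block map amounts to the continuous function $x\mapsto\varphi(x)_0$. Any extension of the local rule extends this function. Two extensions differ on a compact set of isolated points, which is finite. In $(2)$ the function is changed at finitely many isolated points.
\end{proof}

\subsection{Graphs with disjoint cycles}
Let $X$ be a countable sofic shift, and let $E$ be a right-resolving presentation of $X$ with at most $n$ vertices. If two different cycles of $E$ shared a vertex, $X$ would be uncountable. Thus $E$ has disjoint cycles, and a path uses fewer than $n$ edges outside the cycles. Let $P$ be a common multiple of the cycle lengths. When two shifts are under discussion, we use the same $n$ and $P$ for both. Every $x\in X$ agrees far to the left, and far to the right, with periodic points fixed by $\sigma^P$. We call these the \emph{ends} of $x$.

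\begin{deff}
Let $N\ge nP$. An \emph{$N$-pause} of a sequence $x$ is an interval $[k-N,k+N]$ on which $x$ agrees with a sequence $q$ fixed by $\sigma^P$. Its \emph{pieces} are the sequence $x^-$, equal to $x$ up to $k$ and to $q$ afterwards, and the sequence $x^+$, equal to $q$ up to $k$ and to $x$ afterwards. We write $x=x^-*x^+$. The pause is \emph{proper} if neither piece is periodic.
\end{deff}

If the right end of $x$ is the left end of $x'$, then $x*\sigma^{-jP}x'$ is defined for large $j$ and has an arbitrarily long pause. We call this \emph{gluing}. When the pause is long compared with the radius of a block map $\varphi$, we have
\begin{equation}\label{eq:glue}
\varphi(x^-*x^+)=\varphi(x^-)*\varphi(x^+).
\end{equation}

\begin{deff}
For a sequence $x$, let $\tau(x)$ be the Boolean matrix, indexed by the periodic bi-infinite paths of $E$, whose $(\xi,\eta)$ entry is $1$ if some path labelled $x$ agrees with $\xi$ far to the left and with $\eta$ far to the right. The matrices of the non-periodic points of $X$ are the \emph{types} of $X$. A type is \emph{composite} if it is a product of two types. For a set $U$ of types, $X[U]$ is the set of non-periodic points with type in $U$.
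\end{deff}

Note that $\tau(x)\ne0$ exactly when $x\in X$, and then $\tau(x)$ determines the ends of $x$. Shifting the indices gives an action of $\sigma$ on the matrices which preserves products, with $\sigma^P=1$ and $\tau(\sigma x)=\sigma\tau(x)$.

\begin{lemma}\label{lem:types}
$(1)$ For $x\in X$, every interval of length $n(2N+2)$ contains an $N$-pause. For each $N$, almost all points of $X$ have a proper $N$-pause.

$(2)$ At every pause of a sequence $x$ we have $\tau(x)=\tau(x^-)\tau(x^+)$.

$(3)$ The types and $0$ form a finite nilpotent semigroup. A type $a$ is composite if and only if $X[a]$ meets infinitely many orbits.
\end{lemma}
\begin{proof}
$(1)$ In such an interval a path labelled $x$ spends $2N+1$ consecutive steps on one cycle. For non-periodic $x$, let $i$ be the first coordinate where $x$ differs from its left end, and $j$ the last where it differs from its right end. A pause inside $[i,j]$ is proper, and only finitely many orbits have $j-i\le n(2N+2)$.

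$(2)$ Inside the pause, a path labelled $x$ follows a periodic path $\zeta$ for at least $P$ steps. Then $\zeta$ is labelled $q$, and cutting there gives paths labelled $x^-$ and $x^+$. Conversely, take a path labelled $x^-$ from $\xi$ to $\zeta$ and a path labelled $x^+$ from $\zeta$ to $\eta$. The first reads $q$ from time $k-N$ on. Deleting closed subpaths whose lengths are divisible by $P$, we may assume that it joins $\zeta$ within $nP$ steps, hence by time $k$. Likewise, we may assume that the second follows $\zeta$ until time $k$. Splicing them at time $k$ gives a path labelled $x$.

$(3)$ By gluing and $(2)$, a non-zero product of types is the type of points in infinitely many orbits. By $(1)$ and $(2)$, almost all points have composite type. A path with a non-periodic label leaves its initial cycle for good, so every product of $n$ types is zero.
\end{proof}

By $(1)$, every sufficiently long pause of an image $\varphi(x)$ contains a pause of $x$ at which \eqref{eq:glue} holds. We say that long pauses \emph{lift}.

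\subsection{Hereditary sets and layers}
A type $b$ is a \emph{proper factor} of a type $a$ if $a$ equals $bc$, $cb$ or $cbc'$ for some types $c,c'$. A $\sigma$-invariant set $U$ of types is \emph{hereditary} if it contains the proper factors of its members. We then put $X_U=\Per X\cup X[U]$. A \emph{layer} over $U$ is a $\sigma$-invariant set of types outside $U$ whose proper factors all lie in $U$.

\begin{lemma}\label{lem:layer}
Let $B$ be a layer over a hereditary set $U$. Then $X_U\subseteq X_{U\cup B}$ are subshifts as in Lemma \ref{lem:isolated}. If a block map $\varphi$ on $X_{U\cup B}$ is injective on $X_U$, then almost every point of $X[B]$ is the only preimage of its image.
\end{lemma}
\begin{proof}
Let $x\in X$ be non-periodic. If $x'\in X$ is close to $x$ and different from it, then $x'=x_1*x*x_2$ with $x_1$ or $x_2$ non-periodic. Hence $\tau(x)$ is a proper factor of $\tau(x')$. This gives the first claim. Suppose now that $x\in X[B]$ has a very long proper pause and that $\varphi(x')=\varphi(x)$. Lift the pause to $x'$. The pieces of $x'$ are mapped to $\varphi(x^\pm)$, which are non-periodic because $\varphi$ is injective on $X_U$. So the pieces of $x'$ lie in $X[U]$, and they equal $x^\pm$.
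\end{proof}

These lemmas are effective. In each case the exceptional points are among those with no proper $N$-pause, where $N$ is computable from $E$ and the radii of the maps involved.

\section{Dynamics of ring shifts}\label{sec3}

In this section, we attach two countable sofic shifts to a system of linear and quadratic inequalities (Definitions \ref{def:system} and \ref{def:shifts}). We show that the first factors onto the second exactly when the system has a solution (Theorem \ref{thm:ring}).

\begin{deff}\label{def:system}
A \emph{ring system} $\R$ consists of finitely many disjoint directed cycles of length at least four, called \emph{rings}, and finitely many \emph{links} $(e,f,\kappa)$, where $e,f$ are ring edges and $\kappa\in\Z$. Given integers $m_e$ indexed by the ring edges and a ring $C=e_1\cdots e_\ell$, put
\[
Q_C(m)=\sum_{j\in\Z/\ell\Z}m_{e_j}\,(m_{e_{j+1}}-m_{e_{j+2}}).
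\]
We call $m$ a \emph{solution} of $\R$ if the following conditions hold:

$(1)$ $m_f-m_e\le\kappa$ for every link $(e,f,\kappa)$;

$(2)$ on each ring, all the $m_e$ have the same parity;

$(3)$ $Q_C(m)\ge0$ for every ring $C$.
\end{deff}

\begin{example}\label{ex:forms}
Suppose that the values of $m$ around $C$ form a concatenation of blocks $(u,v,0,0)$ and $(u,0,v,0,0)$. Each block of the first kind contributes $uv$ to $Q_C$, each block of the second kind contributes $-uv$, and there are no other terms. Thus every integral quadratic form arises from a ring.
\end{example}

Let $F$ be the graph obtained from the rings by attaching, for each link $(e,f,\kappa)$, a path $h_1h_2h_3$ through two new vertices from the range $r(e)$ to the source $s(f)$. The \emph{admissible} paths of $F$ are the vertices, the edges, the paths of length two or three in a ring, and the paths $eh_1$, $h_1h_2$, $h_2h_3$, $h_3f$ of each link. An admissible path is determined by its source and range. Indeed, rings have length at least four, and an admissible path which uses a new edge starts or ends at a new vertex.

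For a path $e_1\cdots e_k$ through the vertices $v_0,\dots,v_k$ and integers $i_1<\dots<i_k$, put
\[
[e_1\cdots e_k;i_1,\dots,i_k]=v_0^\infty\,e_1\,v_1\cdots v_1\,e_2\cdots e_k\,v_k^\infty,
\]
with $e_j$ at position $i_j$. Thus the vertices play the role of cycles and the edges that of trails. The numbers $i_{j+1}-i_j$ are the \emph{gaps} of this sequence, and $i_k-i_1$ is its \emph{span}.

\begin{deff}\label{def:shifts}
Let $Y_0$ be the set of these sequences over all admissible paths. For each ring edge $e$, write $e^0=e$ and introduce a second letter $e^1$. Let $X_0$ be obtained from $Y_0$ as follows.

$(1)$ A sequence over a ring path of length one or two is taken twice, once with all superscripts $0$ and once with all superscripts $1$.

$(2)$ A sequence over a ring path of length three is taken once, with all superscripts equal to the parity of its span.

$(3)$ For a link with $\kappa<0$, the sequences over $h_3f$ with gap at most $-\kappa$ are removed. For a link with $\kappa>0$, the orbits of $s(h_3)^\infty\,b\,r(f)^\infty$ are added, for $\kappa$ new letters $b$. We regard these as lying over $h_3f$.

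For each vertex $v$ of $F$ choose a word $w_v$ of distinct new letters, so that the lengths of these words are pairwise different and at least two. The \emph{ring shifts} $X(\R)$ and $Y(\R)$ are obtained by adding the orbits of $w_v^\infty$ and $w_v^\infty v^\infty$, for all $v$, to $X_0$ and to $Y_0$.
\end{deff}

Both are countable sofic shifts of rank four, and $Y(\R)$ does not depend on the numbers $\kappa$. We call a block map $X(\R)\to Y(\R)$ \emph{straight} if it fixes every constant sequence $v^\infty$. A straight map preserves the ends of each point of $X_0$, and hence the path over which it lies.

\begin{lemma}\label{lem:straight}
Every factor map $X(\R)\to Y(\R)$ is straight.
\end{lemma}
\begin{proof}
The preimage of a periodic orbit is a non-empty subshift, so it contains a periodic point. The two shifts have equally many periodic points. The map is therefore bijective on them and preserves least periods, so it preserves the orbit of each $w_v^\infty$. The image of $w_v^\infty v^\infty$ has its left end in that orbit and has a constant right end, which can only be $v^\infty$.
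\end{proof}

Fix a straight map $\varphi$ and a ring $e_1\cdots e_\ell$. Define the \emph{displacement} $m_j^\epsilon$ by $\varphi[e_j^\epsilon;0]=[e_j;m_j^\epsilon]$, and put
\[
\delta_j^\epsilon=m_{j+1}^\epsilon-m_j^\epsilon,\qquad \Delta_j^\epsilon=\delta_j^\epsilon+\delta_{j+1}^\epsilon.
\]
The orbits of $X(\R)$ over $e_je_{j+1}$ are indexed by the pairs $u=(\epsilon,g)$, where $g\ge1$ is the gap. Define $\lambda_j(u)$ and $\rho_j(u)$ by
\[
\varphi[e_j^\epsilon e_{j+1}^\epsilon;0,g]=[e_je_{j+1};\,m_j^\epsilon+\lambda_j(u),\,g+m_{j+1}^\epsilon+\rho_j(u)].
\]
The gap of this image is
\begin{equation}\label{eq:gap}
\gamma_j(u)=g+\delta_j^\epsilon+\rho_j(u)-\lambda_j(u).
\end{equation}
Choose $N$ so that \eqref{eq:glue} applies at every gap larger than $N$. Then $\lambda_j$ and $\rho_j$ vanish for $g>N$, and we put $\Lambda_j=\sum_u\lambda_j(u)$ and $R_j=\sum_u\rho_j(u)$.

The orbits of $X(\R)$ over $e_je_{j+1}e_{j+2}$ are the triples $(\epsilon,g,h)$ with $g,h\ge1$ and $g+h\equiv\epsilon\pmod2$. If $h>N$, the first gap of the image is $\gamma_j(\epsilon,g)$. If $g>N$, its second gap is $\gamma_{j+1}(\epsilon,h)$. In both cases its span is
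\begin{equation}\label{eq:span}
g+h+\Delta_j^\epsilon-\lambda_j(\epsilon,g)+\rho_{j+1}(\epsilon,h).
\end{equation}
Over this path, $Y(\R)$ has $L(L-1)/2$ orbits of span at most $L$. Let $W_j(L)$ be the number of triples whose image has span at most $L$, minus $L(L-1)/2$. The next lemma contains the count on which the section rests.

\begin{lemma}\label{lem:count}
$(1)$ For all large $h'$ and all $g'$, the number of triples mapped to the orbit with gaps $(g',h')$ is the number of $u=(\epsilon,g)\in\gamma_j^{-1}(g')$ with
\[
\epsilon+\Delta_j^\epsilon+\lambda_j(u)\equiv g'+h'\pmod2.
\]
For all large $g'$ and all $h'$, the same holds with $\gamma_{j+1}^{-1}(h')$ and $\rho_{j+1}$ in place of $\gamma_j^{-1}(g')$ and $\lambda_j$.

$(2)$ Suppose that $\delta_j^0=-\delta_j^1=:\delta_j$ and that $\gamma_j$ is exactly two-to-one onto the positive integers, for all $j$. Then, for large $L$,
\begin{align}
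R_j-\Lambda_j&=\delta_j^2,\label{eq:pairs}\\
W_j(L)+W_j(L+1)&=(\delta_j+\delta_{j+1})^2+\Lambda_j-R_{j+1},\label{eq:triples}\\
\sum_j\bigl(W_j(L)+W_j(L+1)\bigr)&=2\sum_j m_j^0\,(m_{j+1}^0-m_{j+2}^0).\label{eq:total}
\end{align}
\end{lemma}
\begin{proof}
$(1)$ The triples with $h\le N$ have images with bounded second gap. So for large $h'$ a preimage has $h>N$ and $\gamma_j(\epsilon,g)=g'$. Given such a pair $(\epsilon,g)$, formula \eqref{eq:span} determines $h$, and $h-h'$ is bounded. The displayed congruence says that $g+h\equiv\epsilon$. The other case is symmetric.

$(2)$ For large $L$, we have $\gamma_j(\epsilon,g)\le L$ exactly when $g\le L-\delta_j^\epsilon$. Over these pairs, the sum of $\gamma_j$ is $L(L+1)$ and the sum of $g+\delta_j^\epsilon$ is $L(L+1)-\delta_j^2$. Thus \eqref{eq:gap} gives \eqref{eq:pairs}.

Let $c_\epsilon(K)$ be the number of $(g,h)$ with $g+h\le K$ and $g+h\equiv\epsilon\pmod 2$. Summing arithmetic progressions, we get
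\[
c_0(K)+c_0(K+1)=\lceil K^2/2\rceil,\qquad c_1(K)+c_1(K+1)=\lfloor K^2/2\rfloor.
\]
Put $\Delta=\delta_j+\delta_{j+1}$. If $\lambda_j$ and $\rho_{j+1}$ were omitted from \eqref{eq:span}, the left side of \eqref{eq:triples} would be
\[
\lceil(L-\Delta)^2/2\rceil+\lfloor(L+\Delta)^2/2\rfloor-L^2=\Delta^2.
\]
For a triple of span close to $L$, at most one of the two omitted terms is non-zero. For fixed $(\epsilon,g)$, the term $\lambda_j(\epsilon,g)$ raises the upper bound on $h$ by that amount. As $h$ runs through one parity class, the counts for $L$ and $L+1$ together grow by exactly $\lambda_j(\epsilon,g)$. In the same way, each $(\epsilon,h)$ contributes $-\rho_{j+1}(\epsilon,h)$. This proves \eqref{eq:triples}.

By \eqref{eq:pairs} and \eqref{eq:triples}, the left side of \eqref{eq:total} is
\[
\sum_j(m^0_{j+2}-m^0_j)^2-\sum_j(m^0_{j+1}-m^0_j)^2,
\]
and expanding the squares gives the right side.
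\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{thm:ring}
The shift $X(\R)$ factors onto $Y(\R)$ if and only if $\R$ has a solution.
\end{theorem}
\begin{proof}
We first record the count for links. Let $ab$ be one of the four admissible paths of length two of a link $(e,f,\kappa)$. Put $\kappa_{ab}=\kappa$ if $ab=h_3f$, and $\kappa_{ab}=0$ otherwise. A straight map that displaces $a$ and $b$ by $m_a$ and $m_b$ adds $m_b-m_a$ to every large gap over $ab$. Hence, for large $L$, the number of orbits over $ab$ whose image has gap at most $L$ is
\begin{equation}\label{eq:link}
L-(m_b-m_a)+\kappa_{ab}.
\end{equation}

$(\Longrightarrow)$ Let $\varphi$ be a factor map. It is straight by Lemma \ref{lem:straight}. Let $m_e$ be the displacement of $e=e^0$. By surjectivity, \eqref{eq:link} is at least $L$. Adding the four inequalities of a link gives $m_f-m_e\le\kappa$.

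Consider a ring $C$. In Lemma \ref{lem:count}(1), each element of $\gamma_j^{-1}(g')$ serves only one parity of $h'$. So every fibre of $\gamma_j$ has at least two elements. For large $L$ there are $2L-\delta_j^0-\delta_j^1$ pairs $u$ with $\gamma_j(u)\le L$, whence $\delta_j^0+\delta_j^1\le0$. These numbers add up to zero around the ring. Therefore they all vanish, and every $\gamma_j$ is exactly two-to-one.

In particular $\Delta_j^0\equiv\Delta_j^1\pmod2$. By Lemma \ref{lem:count}(1), each of $\epsilon+\lambda_j$ and $\epsilon+\rho_j$ takes both parities on every fibre of $\gamma_j$. Thus $R_j-\Lambda_j$ is even, and $\delta_j$ is even by \eqref{eq:pairs}. Finally, surjectivity gives $W_j(L)\ge0$, so $Q_C(m)\ge0$ by \eqref{eq:total}.

$(\Longleftarrow)$ Let $m$ be a solution. We build a straight map by applying Lemma \ref{lem:isolated} to the points over paths of length one, two and three in turn. The map is the identity on the periodic points and on the orbits of the $w_v^\infty v^\infty$. It displaces $e^\epsilon$ by $(-1)^\epsilon m_e$, and it displaces the three new edges of a link $(e,f,\kappa)$ by $m_e$. Then \eqref{eq:link} is at least $L$, so a change on finitely many orbits makes the map surjective over the paths of every link.

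Consider a ring $C$, and suppose that $\delta=\delta_j^0\ge0$; otherwise exchange the roles of the two superscripts. Put $\lambda_j=\rho_j=0$ on all pairs $(0,g)$ and on the pairs $(1,g)$ with $g>2\delta$. These cover each gap larger than $\delta$ twice. Since $\delta$ is even, the remaining pairs $(1,1),\dots,(1,2\delta)$ can be grouped into $\delta$ couples with gaps of equal parity. Let $\gamma_j$ send the couples to $1,\dots,\delta$, let $\lambda_j$ take the values $0$ and $1$ on each couple, and define $\rho_j$ by \eqref{eq:gap}. Now $\gamma_j$ is two-to-one, and each of $\epsilon+\lambda_j$ and $\epsilon+\rho_j$ takes both parities on every fibre.

Extend the map to the triples, sending the finitely many with two small gaps to any points over the same path. By Lemma \ref{lem:count}(1), every orbit of large span has exactly one preimage. So $W_j(L)$ is eventually a constant $W_j$, and $\sum_jW_j=Q_C(m)\ge0$ by \eqref{eq:total}.

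Adding $2$ to both $\lambda_j(u)$ and $\rho_j(u)$, for a single $u$, preserves $\gamma_j$ and all parities. By \eqref{eq:triples}, after extending again to the triples, it raises $W_j$ by one and lowers $W_{j-1}$ by one. Repeating this, we arrange that all $W_j\ge0$. For large $L$, the finitely many triples with image of span at most $L$ can then be redirected so as to cover all orbits of span at most $L$. The resulting block map is surjective.
\end{proof}

\section{Embeddings of general countable sofic shifts}\label{sec4}

In this section, we attach a finite graph, the profile, to an embedding (Definition \ref{def:profile}). We compute the possible counts on the part where the embedding is forced to be bijective (Proposition \ref{prop:coset}), and we show that these counts are the only obstructions (Theorem \ref{thm:criterion}).\medskip

Let $X$ and $Y$ be countable sofic shifts, with semigroups of types $S$ and $T$, each including $0$. An embedding restricts to an equivariant injection $\iota\colon\Per X\to\Per Y$. We fix $\iota$, and all maps from $X$ to $Y$ in this section extend it. We add to $X$ an isolated copy of each periodic orbit missed by $\iota$. This does not affect the existence of an embedding, since embeddings preserve non-periodicity. So we assume that $\iota$ is bijective, and we use it to compare ends.

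\begin{deff}\label{def:profile}
A \emph{profile} is a $\sigma$-invariant set $D\subseteq S\times(T\setminus\{0\})$ with the following properties:

(P1) Every type of $X$ and of $Y$ occurs in some pair of $D$. If $(a,t)\in D$ and $a\ne0$, then $a$ and $t$ have the same ends.

(P2) Let $(a,t),(a',t')\in D$. If $tt'\ne0$, then the \emph{product} $(aa',tt')$ lies in $D$. If $tt'=0$, then $aa'=0$.

An element of $D$ is \emph{composite} if it is a product of two elements of $D$, and \emph{prime} otherwise.
\end{deff}

Since $T$ is nilpotent, every element of $D$ is a product of primes. By (P1) and (P2), a type is composite exactly when it occurs in a composite element of $D$.

\begin{lemma}\label{lem:profile}
Let $\varphi\colon X\to Y$ be an embedding. For non-periodic $y\in Y$, put $d(y)=(\tau(x),\tau(y))$ if $y=\varphi(x)$, and $d(y)=(0,\tau(y))$ if $y\notin\varphi(X)$. The values of $d$ form a profile, and $d(y)$ is composite for almost all $y$.
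\end{lemma}
\begin{proof}
Let $y=y^-*y^+$ at a long proper pause. Since long pauses lift, $y$ has a preimage exactly when $y^\pm$ have preimages whose types have a non-zero product. So $d(y)=d(y^-)d(y^+)$. Gluing in $Y$ now gives the first half of (P2), and gluing in $X$ gives the second. Property (P1) is clear, and the last claim follows from Lemma \ref{lem:types}(1).
\end{proof}

\begin{deff}
Regard a profile $D$ as the edge set of a bipartite graph on $S\sqcup(T\setminus\{0\})$. The connected components of this graph are the \emph{classes}. The components that remain when the prime edges are deleted are the \emph{cells}. A class or cell is \emph{tight} if it does not contain the vertex $0$.
\end{deff}

For a class or cell $\alpha$, we write $X[\alpha]$ and $Y[\alpha]$ for the sets of non-periodic points whose types are vertices of $\alpha$. If $\alpha$ is tight, all these points have the same ends. A type that is not composite is a cell by itself.

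\begin{example}
Let $X$ and $Y$ be edge shifts of chains of three loops, with one edge from the first loop to the second, one from the second to the third, and any numbers of edges from the first to the third. Each has three types $a$, $b$, $ab$. In the profile $\{(a,a),(b,b),(ab,ab),(0,ab)\}$, the classes of $a$ and $b$ are tight. The class of $ab$ is not tight, but its cell is. This describes an embedding that misses finitely many orbits.
\end{example}

The next lemma is the reason why no quadratic terms occur for embeddings.

\begin{lemma}\label{lem:tight}
If a product $d_1d_2$ is an edge of a tight cell $\alpha$, then the classes $c_1,c_2$ of $d_1,d_2$ are tight, and every product of an edge of $c_1$ and an edge of $c_2$ is an edge of $\alpha$.
\end{lemma}
\begin{proof}
Both coordinates of $d_1d_2$ are non-zero. Replace one factor by an adjacent edge. One coordinate of the product is unchanged, so by (P2) the new product lies in $D$. It is composite and adjacent to $d_1d_2$, so it lies in $\alpha$. Repeating this gives the second claim. The first follows, because no edge of $\alpha$ has first coordinate $0$.
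\end{proof}

The \emph{height} of a tight class is the largest number of factors in a factorization of one of its vertices in $T$. By Lemma \ref{lem:tight}, the proper factors of the types in a tight cell lie in tight classes. For the types in a tight class, they lie in tight classes of smaller height. Let $Z_k\subseteq X$ and $Z_k'\subseteq Y$ be the subshifts formed by the periodic points and the tight classes of height at most $k$.

Let $I_k$ be the set of class-preserving conjugacies $Z_k\to Z_k'$. Let $H_k$ be the group of class-preserving automorphisms of $Z_k$ that fix $\Per X$ pointwise. If $\psi\in I_k$, then $I_k=\psi H_k$. For large $k$ we write simply $Z$, $I$ and $H$.

Suppose that $f\colon A\setminus A_0\to B\setminus B_0$ is a bijection, where $A_0\subseteq A$ and $B_0\subseteq B$ are finite. Its \emph{index} is $|B_0|-|A_0|$. The index is insensitive to finite changes and additive under composition. It vanishes exactly when a finite change turns $f$ into a bijection $A\to B$.

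Let $\psi\in I_k$, and let $\alpha$ be a tight cell or class whose proper factors lie in classes of height at most $k$. By \eqref{eq:glue} and Lemma \ref{lem:tight}, an extension of $\psi$ carries almost all of $X[\alpha]$ into $Y[\alpha]$, and an extension of $\psi^{-1}$ is inverse to it at almost all points. So there is an induced map from the orbits meeting $X[\alpha]$ to those meeting $Y[\alpha]$, and it has an index $\ind_\alpha(\psi)$.

We also need a congruence invariant. Let $p_\alpha$ be the least period under $\sigma$ of a cell or class $\alpha$. For a tight class $c$, let $q_c$ be the greatest common divisor of the $p_\alpha$ over the cells $\alpha\subseteq c$. On the cells in the translates of $c$, choose a function $\omega$ with values in $\Z/q_c\Z$ such that $\omega(\sigma\alpha)=\omega(\alpha)+1$. We apply $\omega$ to types and points through their cells. For $\psi\in I$, put
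\[
\gy_c(\psi)=\sum_x\bigl(\omega(\psi x)-\omega(x)\bigr),
\]
where $x$ runs through representatives of the orbits meeting $X[c]$. Almost all terms are zero.

Let $\Phi(\psi)$ be the list of the $\ind_\alpha(\psi)$ for all tight cells $\alpha$ and the $\gy_c(\psi)$ for all tight classes $c$. The same definitions apply to $g\in H$, and $\Phi(\psi g)=\Phi(\psi)+\Phi(g)$. Moreover, $\Phi$ vanishes on involutions. For the indices this holds because $\Z$ is torsion-free. For $\gy_c$, two exchanged orbits contribute opposite terms, and a preserved non-periodic orbit is fixed pointwise.

\begin{prop}\label{prop:coset}
Every involution in $H_k$ extends to an involution in $H$. One can decide whether $I$ is empty, and if it is not, one can compute the coset $\Phi(I)$.
\end{prop}
\begin{proof}
Let $\tilde g$ be a block map extending an involution $g\in H_k$ to $Z_{k+1}$. For almost all $x$, the point $\tilde gx$ lies in the class of $x$ and $\tilde g\tilde gx=x$. These points form a $\tilde g$-invariant set. Redefining $\tilde g$ to be the identity on the other points of $Z_{k+1}\setminus Z_k$, we get an involution in $H_{k+1}$. The first claim follows by induction.

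Let $N_k$ be the normal subgroup of $H_k$ generated by the involutions, and let $K$ be the kernel of the restriction $H_{k+1}\to H_k$. As $N_{k+1}$ maps onto $N_k$, the kernel of $H_{k+1}/N_{k+1}\to H_k/N_k$ is the image of $K$. By Lemma \ref{lem:isolated}, $K$ consists of the equivariant class-preserving permutations of $Z_{k+1}\setminus Z_k$ that fix almost all points. It is generated by maps of two kinds:
\begin{itemize}
\item \emph{transpositions}, which exchange the orbits of two points of one class by $\sigma^jx\leftrightarrow\sigma^jx'$;
\item for each class $c$ of height $k+1$, a \emph{slide} $z_c$, which acts as $\sigma^{p_c}$ on one orbit meeting $X[c]$ and trivially elsewhere.
\end{itemize}
Two choices of $z_c$ are conjugate by a transposition, and every conjugate of $z_c$ in $H_{k+1}$ is another choice of $z_c$. So the image of $K$ is central and is generated by the slides. By induction, $H_k/N_k$ is nilpotent of class at most $k$.

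We compute recursively an element $\psi\in I_k$ and a finite set $\Sigma$ that generates $H_k$ modulo $N_k$, storing each map together with its inverse. We start from $I_0=\{\iota\}$ and $H_0=1$. Let $\chi$ be the list of the indices $\ind_c$ for the classes $c$ of height $k+1$. By Lemma \ref{lem:isolated}, an element of $I_k$ or $H_k$ extends to an element of $I_{k+1}$ or $H_{k+1}$ exactly when $\chi$ vanishes on it. Since $\chi(N_k)=0$, linear algebra over $\Z$ decides whether $\chi(\psi g)=0$ for some $g\in H_k$, and finds such a $g$. If there is none, then $I$ is empty. Otherwise we extend $\psi g$.

Modulo $N_k$, the kernel of $\chi$ on $H_k$ is generated by the left-normed commutators in $\Sigma$ of weights $2,\dots,k$, together with the products of powers of $\Sigma$ given by a basis of the integer relations among the vectors $\chi(g)$, $g\in\Sigma$. Extensions of these elements, together with the slides, generate $H_{k+1}$ modulo $N_{k+1}$. At the last stage, $\Phi(I)=\Phi(\psi)+\langle\Phi(\Sigma)\rangle$.
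\end{proof}

Let $D_0$ be a set of representatives of the prime edges under $\sigma$, and write $d=(a_d,t_d)$. Given integers $n_d$ for $d\in D_0$ and a cell $\alpha$, let $n^X(\alpha)$ be the sum of those $n_d$ for which $a_d$ lies in a translate of $\alpha$. Define $n^Y(\alpha)$ in the same way from $t_d$. The following is the main result of this section.

\begin{theorem}\label{thm:criterion}
The map $\iota$ extends to an embedding $X\to Y$ if and only if, for some profile $D$, there are $\psi\in I$ and integers $n_d\ge1$ $(d\in D_0)$ such that:

{\rm(C1)} $\ind_\alpha(\psi)=n^Y(\alpha)-n^X(\alpha)$ for every tight cell $\alpha$;

{\rm(C2)} $\gy_c(\psi)=\sum n_d\,(\omega(t_d)-\omega(a_d))$ for every tight class $c$, the sum being over the $d\in D_0$ that lie in translates of $c$;

{\rm(C3)} for every non-composite type $a$ of $X$, exactly $n^X(a)$ orbits meet $X[a]$, and likewise for $Y$.
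\end{theorem}
\begin{proof}
$(\Longrightarrow)$ Let $D$ be the profile of an embedding $\varphi$, and let $\psi$ be the restriction of $\varphi$ to $Z$. A tight class has no edge at $0$, so $\psi\in I$. Let $n_d$ be the number of orbits containing a point $y$ with $d(y)=d$; it is finite by Lemma \ref{lem:profile}. After these orbits and their preimages are removed, $\varphi$ maps $X[\alpha]$ bijectively onto $Y[\alpha]$ for every tight cell $\alpha$, and no point of non-composite type is left. This gives (C1)--(C3).

$(\Longleftarrow)$ For each $d\in D_0$, \emph{mark} $n_d$ orbits meeting $Y[t_d]$. If $a_d\ne0$, give each of them a \emph{partner}, a marked orbit meeting $X[a_d]$. By (C3) and Lemma \ref{lem:types}(3), we can take all these orbits distinct, and then every point of non-composite type is marked. Call an embedding $\varphi\colon X_U\to Y$ \emph{good} if:

(a) $(\tau(x),\tau(\varphi x))\in D$ for all $x\in X[U]$;

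(b) $\varphi$ maps unmarked orbits to unmarked orbits, and it maps each orbit of $X_U$ marked for $d$ onto its partner, with some point of type $a_d$ going to a point of type $t_d$.

We construct a good embedding of $X$ in three steps.

\emph{Step 1: repairing a tight cell.} Suppose that $\psi$ is good on $Z_k$. Let $\alpha$ be a tight cell outside $Z_k$ whose proper factors lie in classes of height at most $k$. Call an extension $\varphi$ of $\psi|_{Z_k}$ \emph{balanced} on $\alpha$ if it satisfies (b) on $X[\alpha]$ and maps the unmarked points of $X[\alpha]$ bijectively onto those of $Y[\alpha]$. By (C1), every extension becomes balanced after a change on finitely many orbits.

A balanced $\varphi$ satisfies (a) at the marked points and, by (P2), at almost all other points of $X[\alpha]$. Each edge of $\alpha$ is a product of at least two primes from tight classes of height at most $k$, and by (b) each of these occurs as $(\tau(x),\tau(\varphi x))$. By gluing, each edge of $\alpha$ occurs in this way on infinitely many orbits.

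Suppose that (a) fails at $x_0\in X[\alpha]$. Take a path $a_0,t_0,a_1,\dots,a_l,t_l$ in $\alpha$ from $\tau(x_0)$ to $\tau(\varphi x_0)$. Choose unmarked points $x_1,\dots,x_l$ with $(\tau(x_i),\tau(\varphi x_i))=(a_i,t_{i-1})$, so that $x_0,\dots,x_l$ lie in different orbits. Precompose $\varphi$ with the equivariant cycle $x_0\mapsto x_1\mapsto\dots\mapsto x_l\mapsto x_0$. The new map is balanced, and it sends each $x_i$ to a point of type $t_i$. Thus precomposing with finitely many transpositions makes (a) hold on all of $X[\alpha]$.

\emph{Step 2: all tight cells.} Suppose that $\psi$ is good on $Z_k$, and let $c$ be a tight class of height $k+1$. Change $\psi|_{Z_{k+1}}$ on finitely many orbits meeting $X[c]$ to get a map $\psi'\in I_{k+1}$ that is balanced on all cells of $c$. Then $\theta=\psi^{-1}\psi'$ lies in the kernel $K$ from the proof of Proposition \ref{prop:coset}. Choose a point $x_i$ in each orbit, write $\theta(x_i)=\sigma^{j_i}x_{\pi(i)}$, and put $|\theta|=\sum_ij_i$. This defines a homomorphism which vanishes on transpositions and takes the value $p_c$ on $z_c$.

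We have $|\theta|\equiv\gy_c(\psi')-\gy_c(\psi)\pmod{q_c}$. Since $\psi'$ is balanced, (C2) shows that $q_c$ divides $|\theta|$. For each cell $\alpha\subseteq c$ we can change $|\theta|$ by $\pm p_\alpha$ and keep $\psi'$ balanced, by composing it with $\sigma^{\pm p_\alpha}$ on one orbit. We use an unmarked orbit meeting $X[\alpha]$ if $\alpha$ has an edge. If $\alpha$ is a single type, we use a marked orbit which, or whose partner, contains a point of that type. By the definition of $q_c$, we can therefore arrange that $|\theta|=0$.

Now $\theta$ is a product of transpositions, and it remains so after we apply Step 1 to the cells of $c$. By Proposition \ref{prop:coset}, $\theta$ extends to a product $\tilde\theta$ of involutions in $H$. We replace $\psi$ by $\psi\tilde\theta$, which does not change $\Phi(\psi)$. Treating the tight classes, up to translation, in order of height, we make $\psi$ good on $Z$. The remaining tight cells form a layer, and Step 1 extends $\psi$ to them. The extension is injective, because unmarked points stay in their cells and marked orbits go to their partners.

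\emph{Step 3: the cell of $0$.} For a type $a$ of $X$ in this cell, let $\partial(a)$ be its distance to $0$ along composite edges. We claim that $\partial(a_1a_2)\le\partial(a_1)$ whenever $a_1$ lies in this cell and $a_1a_2\ne0$. Indeed, multiply the successive edges of a shortest path from $a_1$ to $0$ by a fixed edge at $a_2$. By (P2) the products are composite edges until the vertex $0$ is reached. The same holds for multiplication on the left.

List the $\sigma$-orbits of these types by decreasing $\partial$, and for equal $\partial$ put proper factors first. By the claim, each of them is a layer over the set $U$ of all types treated before it. Let $B$ be the next one, let $a\in B$, and extend the good embedding of $X_U$ to a block map $\varphi$ on $X_{U\cup B}$. By (P2) and Lemma \ref{lem:layer}, almost every point of $X[B]$ satisfies (a), is the only preimage of its image, and is unmarked with an unmarked image. Call the other points of $X[B]$ \emph{bad}.

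Let $a,t,a'$ be the start of a shortest path to $0$. Then $a'\notin U\cup B$, and $(a',t)=d_1\cdots d_l$ with $l\ge2$ and all $d_i$ prime. By (b), for each $i$ there is a marked point $y_i$ whose type is the second coordinate of $d_i$, and whose preimage in $X_U$, if it has one, has the first coordinate of $d_i$ as its type. Glue $y_1,\dots,y_l$ with long pauses to get $y\in Y[t]$. Suppose that $y=\varphi(x)$. Lifting the pauses cuts $x$ into $l$ non-periodic pieces. These lie in $X_U$ and are mapped to the $y_i$, up to powers of $\sigma^P$. Hence $\tau(x)=a'$, a contradiction.

So infinitely many orbits meeting $Y[t]$ avoid the image of $\varphi$. We redirect the unmarked bad orbits to different unmarked ones among them, with type $a$ going to type $t$. We redirect the marked bad orbits to their partners, as (b) requires. By (P1) and Lemma \ref{lem:isolated}, the result is a block map, and it is a good embedding of $X_{U\cup B}$. After the last layer we have an embedding of $X$.
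\end{proof}

\section{Application: the decision problems}\label{sec5}

In this section, we deduce from Theorems \ref{thm:ring} and \ref{thm:criterion} that embedding and conjugacy of countable sofic shifts are decidable (Theorem \ref{thm:embed}) and that factoring is not (Theorem \ref{thm:factor}). We then find the exact rank at which undecidability begins (Corollary \ref{cor:final}). Shifts are given by labelled graphs.

\begin{theorem}\label{thm:embed}
There are algorithms which, given countable sofic shifts $X$ and $Y$, decide whether $X$ embeds in $Y$ and whether $X$ is conjugate to $Y$.
\end{theorem}
\begin{proof}
There are finitely many choices of $\iota$ and $D$, and they can be listed. For each choice, Proposition \ref{prop:coset} computes $\Phi(I)$. Conditions (C1)--(C3) then become a finite system of linear equations, congruences and inequalities over $\Z$, whose solvability is decidable. By Theorem \ref{thm:criterion}, this decides embedding.

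The shifts are conjugate exactly when $I$ is non-empty for some bijection $\iota$ between their periodic points and some profile with no edge at $0$. Indeed, the profile of a conjugacy has no such edge, and for such a profile the elements of $I$ are conjugacies $X\to Y$.
\end{proof}

We use the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Ma} in the following form. For every recursively enumerable set $\mathcal K\subseteq\N$ there is an integer polynomial $p(z,y_1,\dots,y_k)$ such that $n\in\mathcal K$ if and only if $p(n,y_1,\dots,y_k)=0$ has a solution in integers.

\begin{theorem}\label{thm:factor}
Let $\mathcal K\subseteq\N$ be recursively enumerable. There are a countable sofic shift $Y$ and a computable sequence of countable sofic shifts $X_n$, all of rank four, such that $X_n$ factors onto $Y$ if and only if $n\in\mathcal K$. In particular, for a suitable fixed $Y$, no algorithm decides whether a countable sofic shift of rank four factors onto $Y$.
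\end{theorem}
\begin{proof}
Introduce new unknowns for the monomials of $p$ and their divisors. This replaces $p=0$ by a system of equations of degree at most two. Make them homogeneous of degree two with a new unknown $t$, and write each equation as two inequalities. Add $t^2\ge0$ and $z^2\ge0$. We obtain non-zero integral quadratic forms $Q_1,\dots,Q_l$ such that $n\in\mathcal K$ exactly when the system $Q_i\ge0$ has an integer solution with $t=1$ and $z=n$.

Write each $Q_i$ as a sum of monomials with coefficients $\pm1$. Take a ring whose edges are labelled by the unknowns and by $0$ in the corresponding blocks of Example \ref{ex:forms}. Add a link $(e,f,0)$ for every ordered pair of different edges with the same label. Choose edges $o$, $e_t$ and $e_z$ with labels $0$, $t$ and $z$, and add the links
\[
(o,e_t,2),\quad(e_t,o,-2),\quad(o,e_z,2n),\quad(e_z,o,-2n).
\]
Call this ring system $\R_n$.

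Doubling an integer solution of $Q_i\ge0$ with $t=1$ and $z=n$ gives a solution of $\R_n$. Conversely, let $m$ be a solution of $\R_n$. The conditions of Definition \ref{def:system} are unchanged when a constant is added to $m$, so we may assume that $m_o=0$. By the links, $m_e$ depends only on the label of $e$. Every ring has an edge labelled $0$, so all the $m_e$ are even. Then $m/2$ solves $Q_i\ge0$ with $t=1$ and $z=n$.

The shift $Y=Y(\R_n)$ does not depend on $n$. By Theorem \ref{thm:ring}, the shifts $X_n=X(\R_n)$ have the required property. For the last claim, take a set $\mathcal K$ that is not recursive.
\end{proof}

For smaller rank we use the fact that Presburger arithmetic remains decidable when one adds quantifiers that count the values of a single variable satisfying a formula \cite{Sch}.

\begin{prop}\label{prop:three}
It is decidable whether $X$ factors onto $Y$ when $X$ and $Y$ are countable sofic shifts of rank at most three.
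\end{prop}
\begin{proof}
Every product of three types of $X$ is zero, since otherwise gluing would give rank at least four. So the set $U$ of all proper factors contains no composite type, $X_U$ has finitely many orbits, and the other types form a layer over $U$. Moreover, all proper pauses of a point have the same pieces. Hence almost all orbits of $X$ are listed without repetition by finitely many families $x*\sigma^{-jP}x'$, $j\ge j_0$, with $x,x'\in X[U]$. The same holds for $Y$.

Interleaving these families with the remaining orbits, we number representatives of the orbits of each shift so that, for each letter $b$, the relation ``point number $i$ has $b$ at position $k$'' is definable in Presburger arithmetic. A point is then coded by two integers. By Lemma \ref{lem:isolated}, the block maps $\varphi\colon X_U\to Y$ are the equivariant maps that respect ends, and each is coded by finitely many integers.

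By Lemma \ref{lem:isolated} and \eqref{eq:glue}, such a map $\varphi$ extends to a factor map exactly when the following hold for some $j_1\ge j_0$.

$(1)$ For every family and every $j\ge j_1$, the sequence $\varphi(x)*\sigma^{-jP}\varphi(x')$ is defined and lies in $Y$.

$(2)$ For each orbit $O$ of pairs of periodic points of $Y$, let $A_O$ be the finite set of orbits of $X\setminus X_U$ which are not listed with $j\ge j_1$ and whose ends are mapped into $O$. At most $|A_O|$ orbits of $Y$ with ends in $O$ miss both $\varphi(X_U)$ and the points in $(1)$. If $A_O\ne\emptyset$, then some point of $Y$ has its ends in $O$.

The existence of such $\varphi$ and $j_1$ is a sentence of Presburger arithmetic with counting quantifiers, and so it is decidable.
\end{proof}

We close by collecting the three results of this section.

\begin{cor}\label{cor:final}
For countable sofic shifts of rank at most $k$, embedding and conjugacy are decidable for every $k$, and factoring is decidable if and only if $k\le3$.
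\end{cor}

\end{document}
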